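\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}

\title{Upper deviation probabilities for the maximum of a branching random walk beyond the diffusive scale}
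\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the largest position in generation $n$ of a branching random walk in the boundary case, and let $m_n=-\frac32\log n$. Chataignier and Luo~\cite{CL} found an equivalent of $\P(M_n>m_n+x_n)$ when $x_n\to\infty$ and $x_n=O(\sqrt n)$. We treat the rest of the moderate deviation range $x_n=o(n)$, by a single formula which involves only the associated random walk and puts no condition on its tails. When the displacements are i.i.d.\ and independent of the number of children, the assumptions of~\cite{CL} suffice. For a general reproduction law, we need either a condition on siblings or a one-sided exponential moment, and we show that the formula can fail without them. We deduce explicit equivalents under Cram\'er's condition and for regularly varying tails. We also prove the Laplace functional estimate conjectured in~\cite{CL}, for non-negative test functions.
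\end{abstract}

\tableofcontents

\section{Introduction}

A branching random walk starts from one particle at the origin. At each step, every particle is replaced by its children, whose displacements form an independent copy of a point process $\cL$. We write $|u|$ for the generation of a particle $u$, $V(u)$ for its position, and $M_n=\max_{|u|=n}V(u)$. The following assumptions, which are those of~\cite{CL}, are in force throughout:
\begin{equation}\label{eq:A1}
\E\sum_{|u|=1}1>1,\quad \E\sum_{|u|=1}\e^{V(u)}=1,\quad \E\sum_{|u|=1}V(u)\e^{V(u)}=0,\quad \sigma^2:=\E\sum_{|u|=1}V(u)^2\e^{V(u)}<\infty,
\end{equation}
and, with $W=\sum_{|u|=1}\e^{V(u)}$ and $\widetilde W=\sum_{|u|=1}V(u)_-\e^{V(u)}$,
\begin{equation}\label{eq:A2}
\E[W\log_+^2W]<\infty,\qquad \E[\widetilde W\log_+\widetilde W]<\infty.
\end{equation}
If $\cL$ is carried by a lattice $a+h\Z$, with $h>0$ maximal, we put $\LL_n=an+h\Z$ and $\rho=h/(\e^h-1)$. Otherwise we put $h=0$, $\LL_n=\R$ and $\rho=1$.

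We first review what is known. Let $m_n=-\frac32\log n$. A\"id\'ekon~\cite{Aid} proved that $M_n-m_n$ converges in law in the non-lattice case. Hu~\cite[Lemma~4.4]{Hu} showed that
\begin{equation}\label{eq:Hu}
\P(M_n>m_n+x)\le C(1+x)\e^{-x},\qquad n\ge1,\ x\ge0.
\end{equation}
Building on Bramson, Ding and Zeitouni~\cite{BDZ}, Chataignier and Luo~\cite[Theorem~1.1 and Remark~1.3]{CL} proved that, if $x_n\to\infty$, $x_n=O(\sqrt n)$ and $m_n+x_n\in\LL_n$, then
\begin{equation}\label{eq:CL}
\P(M_n>m_n+x_n)\sim\rho\,C^*x_n\e^{-x_n-x_n^2/(2n\sigma^2)},
\end{equation}
where $C^*=\sigma^{-3}\sqrt{2/\pi}\,\lim_{\ell\to\infty}\int_0^\infty s\e^s\P(M_\ell>s)\dd s\in(0,\infty)$.

Deviations of order $n$ were studied under exponential moment conditions by Gantert and H\"ofelsauer~\cite{GH}, Buraczewski and Ma\'slanka~\cite{BM}, and Luo~\cite{Luo}. For branching Brownian motion, Chataignier~\cite{Cha} covered all sublinear deviations. When the associated random walk is heavy-tailed, Stonner~\cite{Sto} recently proved a one-big-jump theorem. It concerns a weighted counting measure outside the boundary case, and not the maximum.

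To our knowledge, no equivalent is known for $\sqrt n\ll x_n\ll n$. It is explained in~\cite[Section~1.2]{CL} that the answer must then depend on the tails of the associated random walk, and suggested that this range should be accessible under a two-sided exponential moment. We show that the dependence on the tails is carried by one functional of the random walk, and that the branching contributes only a constant factor.

The constants $C,c>0$ may change from line to line. They may depend on the law of $\cL$ and on parameters declared fixed. We write $a_n\ll b_n$ for $a_n=o(b_n)$. We often check a convergence by passing to subsequences, and we drop the index of a sequence when no confusion can arise.

\subsection{Main result}

Let $\widehat\P$ be the law of the first generation with a distinguished child $w$, defined by $\widehat\E[G(\cL,w)]=\E\sum_{|u|=1}\e^{V(u)}G(\cL,u)$. Put
\[
X=V(w),\qquad \zeta=\log_+\sum_{|v|=1,\,v\ne w}\e^{V(v)-X_+}.
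\]
Then $X$ is centered with variance $\sigma^2>0$, and $\widehat\E[\zeta^2]\le\E[W\log_+^2W]<\infty$. The \emph{associated random walk} $S_n=X_1+\dots+X_n$ has steps distributed as $X$. Let $H$ be its first strict ascending ladder height, let $\tau=\inf\{k\ge1:S_k\le0\}$, and set
\[
F(s)=\e^{-s}\1_{\{s>0\}},\qquad q_n(y)=\E[F(S_n-y);\tau>n],\qquad \kappa=\sigma\sqrt{2\pi}\,\E[H]\,C^*.
\]
We call a sequence $(y_n)$ \emph{admissible} if $\liminf y_n/\sqrt n>0$ and $q_n(y_n)=\e^{-o(n)}$. The second requirement is automatic when $y_n=o(n)$, by Lemma~\ref{lem:adm}. We use either of two conditions.
\begin{itemize}
\item[(S)] There is a square-integrable variable $\bar\zeta\ge0$ such that $\widehat\P(\zeta>t\mid X)\le\P(\bar\zeta>t)$ a.s., for all $t\ge0$.
\item[(C)] There is $\delta>0$ such that $\E\sum_{|u|=1}\e^{(1+\delta)V(u)}<\infty$.
\end{itemize}
Finally, let $\cE_n=\sum_{|u|=n}\delta_{V(u)-M_n}$. A \emph{local functional} is a measurable $[0,1]$-valued function of a point measure which depends only on its restriction to $[-b,0]$, for some $b\ge1$.

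\begin{theorem}\label{th:main}
Assume~\eqref{eq:A1} and~\eqref{eq:A2}, and let $(y_n)$ be admissible.
\begin{enumerate}
\item We have $\P(M_n>y_n)\le(\kappa+o(1))\,\e^{-y_n}q_n(y_n)$.
\item If \textup{(S)} holds, or \textup{(C)} holds, or $y_n=O(\sqrt n)$, then
\begin{equation}\label{eq:main}
\P(M_n>y_n)\sim\kappa\,\e^{-y_n}q_n(y_n)=\kappa\,\E\big[\e^{-S_n};\,S_1>0,\dots,S_{n-1}>0,\ S_n>y_n\big].
\end{equation}
Moreover, there is a point process $\cD$, whose law does not depend on $(y_n)$, such that for every local functional $\Phi$,
\begin{equation}\label{eq:deco}
\E[\Phi(\cE_n)\mid M_n>y_n]\longrightarrow\E[\Phi(\cD)].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:S}
In the standard models, (S) follows from~\eqref{eq:A1} and~\eqref{eq:A2}. Suppose that the displacements are i.i.d.\ and independent of the number $N$ of children, or that $\cL$ is a Poisson process. Then the siblings of $w$ are independent of $X$ under $\widehat\P$, and $\bar\zeta=\log_+\sum_{v\ne w}\e^{V(v)}$ works. If all children share one displacement, independent of $N$, take $\bar\zeta=\log N=\log W-X$. For these models, \eqref{eq:CL} and~\eqref{eq:main} cover the whole moderate deviation range under the assumptions of~\cite{CL}.
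\end{remark}

We make~\eqref{eq:main} explicit in two cases. Let
\[
\Lambda(\theta)=\log\E\sum_{|u|=1}\e^{(1+\theta)V(u)}=\log\E[\e^{\theta X}],\qquad I(v)=\sup_{\theta\ge0}\,(\theta v-\Lambda(\theta)).
\]

\begin{corollary}\label{cor:cramer}
Assume \textup{(C)}. If $x_n\to\infty$, $x_n=o(n)$ and $m_n+x_n\in\LL_n$, then
\[
\P(M_n>m_n+x_n)\sim\rho\,C^*x_n\exp\Big(-x_n-nI\Big(\frac{m_n+x_n}{n}\Big)\Big).
\]
\end{corollary}

\begin{corollary}\label{cor:heavy}
Assume \textup{(S)} and $\E|X|^p<\infty$ for some $p>2$. Let $f$ be regularly varying with index $-1-\alpha$, where $\alpha>2$. Suppose that $\P(X\in(x,x+t])\sim tf(x)$ as $x\to\infty$, for every $t>0$ in the non-lattice case and for $t=h$ in the lattice case. If $x_n\ge\sqrt n$, $\log x_n=o(n)$ and $m_n+x_n\in\LL_n$, then
\[
\P(M_n>m_n+x_n)\sim\rho\,C^*\e^{-x_n}\Big(x_n\e^{-x_n^2/(2n\sigma^2)}+2\sigma^2n^2f(x_n)\Big).
\]
\end{corollary}

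The second term takes over near $x_n=\sigma\sqrt{(\alpha-2)n\log n}$. The formula holds across this transition, and also for linear and superlinear deviations.

In view of~\eqref{eq:CL}, the next statement proves~\cite[Conjecture~1.6]{CL} for $\phi\ge0$, and extends it under (C).

\begin{corollary}\label{cor:laplace}
Consider the non-lattice case, and let $y_n=m_n+x_n$ with $x_n\to\infty$. Assume either that $x_n=O(\sqrt n)$, or that \textup{(C)} holds and $x_n=o(n)$. Conditionally on $M_n>y_n$, the pair $(M_n-y_n,\cE_n)$ converges in law to $(\mathbf e,\cD)$, where $\mathbf e$ is a standard exponential variable independent of $\cD$. For $\phi\ge0$ continuous with compact support,
\[
\frac{\E\big[1-\e^{-\sum_{|u|=n}\phi(V(u)-y_n)}\big]}{\P(M_n>y_n)}\longrightarrow\frac1{C^*\sigma^3}\sqrt{\frac2\pi}\lim_{\ell\to\infty}\int_0^\infty s\e^s\,\E\big[1-\e^{-\sum_{|u|=\ell}\phi(V(u)-s)}\big]\dd s.
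\]
\end{corollary}

Under~\eqref{eq:A1} and~\eqref{eq:A2} alone, the associated random walk does not even determine the order of magnitude. Thus some additional hypothesis is needed in Theorem~\ref{th:main}(ii).

\begin{proposition}\label{prop:counter}
There are two reproduction laws satisfying~\eqref{eq:A1} and~\eqref{eq:A2}, with the same associated random walk, such that for $y_n=\lfloor n^{3/4}\rfloor$ the quantity $\e^{y_n}\P(M_n>y_n)$ is of order $n^{-5/2}$ for the first and is $o(n^{-3})$ for the second.
\end{proposition}

\subsection{Strategy of the proof}

As in~\cite{BBCM,Luo}, we follow the ancestral line of the highest particle backwards in time. This expresses $\e^y\P(M_n>y)$ exactly as an analogue of $q_n(y)$, in which the walk is killed by competing particles instead of a barrier. We must show that the two killings differ by a constant factor. Since $q_n(y)$ has no explicit equivalent in general, we compare it with itself at nearby points.

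The main tool is a Harnack inequality for $q_n(y)$, valid however large $y$ is. We derive it from the Spitzer--Baxter recursion, which Vatutin and Wachtel~\cite{VW} used for local limit theorems, and from the Littlewood--Offord inequality of Erd\H os~\cite{Erd}. The same recursion and an entropy inequality of Csisz\'ar~\cite{Csi} give a ratio limit theorem, in the spirit of Stone's~\cite{Stone} for the free walk. Together, these show that only a bounded number of steps of the backward walk feel the difference between the two killings.

Section~\ref{sec:prelim} sets up the backward decomposition and collects random walk estimates. Section~\ref{sec:harnack} proves the Harnack inequality and the ratio limit theorem. Section~\ref{sec:non} discards two families of trajectories, and Section~\ref{sec:proof} proves Theorem~\ref{th:main}. The other results are derived in Section~\ref{sec:appl}.

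\section{Preliminaries}\label{sec:prelim}

\subsection{Spinal decomposition seen from the tip}

Let $\omega_1,\omega_2,\dots$ be i.i.d. Each $\omega_k$ consists of a pair $(\cL,w)$ with law $\widehat\P$ and, for each $v\ne w$, an independent branching random walk started from $V(v)$. We keep the letter $\P$ for their law, and take for $X_k$ the value of $X$ in $\omega_k$. Let $\cB_{k,i}$ be the point process formed by the $i$-th generations of the branching random walks in $\omega_k$. Define
\[
\cN_n=\delta_0+\sum_{k=1}^n\sum_{x\in\cB_{k,k-1}}\delta_{x-S_k},\qquad g_n=\frac{\1_{\{\cN_n((0,\infty))=0\}}}{\cN_n(\{0\})}.
\]
The sequence $(g_n)$ is non-increasing and bounded by $1$. For measurable $\psi,\Phi\ge0$,
\begin{equation}\label{eq:spine}
\E\big[\e^{M_n}\psi(M_n)\Phi(\cE_n);M_n>-\infty\big]=\E[\psi(S_n)\Phi(\cN_n)g_n].
\end{equation}
This identity is in~\cite[Section~2.2]{Luo}. To obtain it, share a unit weight equally among the particles located at $M_n$, apply Lyons' spinal decomposition~\cite{Lyo}, and number the $n$ steps of the spine in reverse order.

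Let $\eta_k=(\sup_i\max\cB_{k,i}-(X_k)_+)_+$. Since $\sum_{|u|=n}\e^{V(u)}$ is a martingale with mean one, we have $\P(\sup_uV(u)>s)\le\e^{-s}$. A union bound gives
\begin{equation}\label{eq:eta}
\P(\eta_1>t\mid\cL,w)\le\e^{\zeta-t},\qquad t\ge0,
\end{equation}
so that $\E[\eta_1^2]<\infty$. The atoms of $\cN_k-\cN_{k-1}$ are at most $\eta_k-(S_{k-1}\wedge S_k)$. Hence, for $K\le n$, the measures $\cN_n$ and $\cN_K$ agree on $[-b,\infty)$ outside the event
\begin{equation}\label{eq:B}
B_{K,n}(b)=\{\exists k\in(K,n]:\ S_{k-1}\wedge S_k\le\eta_k+b\}.
\end{equation}

\subsection{Random walk estimates}

We write $\P_x$ when the walk starts from $x$. The following facts hold for every centered walk with variance $\sigma^2\in(0,\infty)$. By the Kolmogorov--Rogozin inequality and by~\cite{Koz}, for $k\ge1$, $s\in\R$ and $x\ge0$,
\begin{equation}\label{eq:conc}
\P(S_k\in[s,s+1])\le Ck^{-1/2},\qquad\P_x(\tau>k)\le C(1+x)k^{-1/2}.
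\end{equation}
Let $D_k=\{S_k=\min_{0\le i\le k}S_i\}$. For $t\ge0$, put $a_k=\P(\tau>k,S_k\le t)$ and $a'_k=\P(D_k,S_k\ge-t)$. By time reversal, \cite[Lemma~3.1]{Mal} and the renewal theorem,
\begin{equation}\label{eq:ak}
a_k+a'_k\le C(1+t)^2(1+k)^{-3/2},\qquad\sum_{k\ge0}(a_k+a'_k)\le C(1+t).
\end{equation}
For $x>0$, let $R(x)=\sum_{k\ge0}\P(D_k,S_k>-x)$. Wald's identity gives $R(x)=(x-\E_x[S_\tau])/\E[-S_\tau]$. By optional stopping,
\begin{equation}\label{eq:harm}
\E[R(S_k);\tau>k]=1,\qquad k\ge1.
\end{equation}
Put $c_0=(\sigma\sqrt{2\pi}\,\E[H])^{-1}$, so that $\kappa c_0=C^*$. By~\cite[XII.7 and XVIII.5]{Fel}, we have $\P(\tau>n)\sim c_0\sigma^2n^{-1/2}$. The local limit theorem of Caravenna~\cite{Car} for $S_n$ given $\tau>n$ then yields
\begin{equation}\label{eq:Car}
q_n(y_n)\sim\Gamma_n(y_n):=\rho c_0\,y_nn^{-3/2}\e^{-y_n^2/(2n\sigma^2)}\qquad\text{if }y_n\asymp\sqrt n\text{ and }y_n\in\LL_n.
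\end{equation}

From now on, $L=1+h$. By the local limit theorems of Gnedenko and Stone,
\begin{equation}\label{eq:llt}
\P(S_k\in(s,s+L])\ge ck^{-1/2}\qquad\text{for $k$ large and }|s|\le\sqrt k.
\end{equation}

\begin{lemma}\label{lem:lower}
Fix $\gamma>0$. For $j$ large and all $x,s\ge\gamma\sqrt j$ with $|x-s|\le2\sqrt j$,
\[
\P_x(\tau>j,\ S_j\in(s,s+L])\ge cj^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor\vep j\rfloor$, with $\vep\le(\gamma^2\wedge1)/4$, and let $|x'-s|\le\sqrt k$. Suppose that a walk started from $x'$ satisfies $S_k\in(s,s+L]$ and $\tau\le k$. Then it oscillates by at least $\gamma\sqrt j/2$ during one half of $[0,k]$. Kolmogorov's inequality on that half and~\eqref{eq:conc} on the other bound the probability of this by $C\vep\gamma^{-2}k^{-1/2}$. For a small fixed $\vep$, \eqref{eq:llt} therefore gives $\P_{x'}(\tau>k,S_k\in(s,s+L])\ge cj^{-1/2}$. By Donsker's theorem, $\P_x(\tau>j-k,|S_{j-k}-s|\le\sqrt k)\ge c$. The Markov property concludes.
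\end{proof}

We also need walks with a small positive drift. Let $\mu$ be the law of $X$, and let $F_\theta(s)=\e^{-\theta s}F(s)$.

\begin{lemma}\label{lem:drift}
Let $\mu_n$ be probability measures, absolutely continuous with respect to $\mu$ and converging to it in total variation, under which $x^2$ is uniformly integrable. Suppose that their means $v_n$ satisfy $v_n\sqrt n\to\infty$ and $y_n:=nv_n\in\LL_n$. Let $\P^{(n)}$ be the law of the walk with steps $\mu_n$. For $n$ large and all $k\ge1$, $s\in\R$, $x\ge0$,
\begin{equation}\label{eq:d1}
\begin{gathered}
\P^{(n)}(S_k\in[s,s+1])\le Ck^{-1/2},\qquad\sum_{i\ge0}\P^{(n)}(\tau>i,S_i\in[s,s+1])\le C,\\
\P^{(n)}_x(\tau>n/5)\le Cv_n(1+x).
\end{gathered}
\end{equation}
Moreover, if $0\le\theta_n\to0$, then
\begin{equation}\label{eq:d2}
\E^{(n)}[F_{\theta_n}(S_n-y_n);\tau>n]\sim\rho c_0\,v_nn^{-1/2}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{sec:app}. We note a consequence of~\eqref{eq:d1}. If an event $E$ depends only on the steps of index larger than $n/2$, then integrating over the steps with index in $(n/5,n/2]$ gives
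\begin{equation}\label{eq:d3}
\E^{(n)}[F(S_n-y_n);E,\ \tau>n/5]\le Cv_nn^{-1/2}\,\P^{(n)}(E).
\end{equation}

\section{Regularity of the function $q_n$}\label{sec:harnack}

In this section we use only that $X$ is centered with positive finite variance. Define the measures $\nu_n=\P(S_n\in\cdot\,,\tau>n)$ and $\pi_k=\P(S_k\in\cdot\,,S_k>0)$. The Spitzer--Baxter identity~\cite[XVIII.3]{Fel} states that $\sum_{n\ge0}t^n\nu_n$ is the convolution exponential of $\sum_{k\ge1}t^k\pi_k/k$. Differentiating in $t$, we get
\begin{equation}\label{eq:SB}
n\nu_n=\sum_{k=1}^n\pi_k*\nu_{n-k}.
\end{equation}

\begin{lemma}\label{lem:adm}
If $0\le y_n=o(n)$, then $q_n(y_n)=\e^{-o(n)}$.
\end{lemma}

\begin{proof}
We have $q_n\le1$. For $\vep>0$ and $n$ large, the term $k=n$ of~\eqref{eq:SB} gives $nq_n(y_n)\ge\e^{-2\vep n}\P(\vep n<S_n<2\vep n)$. The lower bound in Cram\'er's theorem needs no moment assumption. Its rate function is convex, vanishes at $0$, and is finite near $0$ because $X$ takes both signs. It is therefore continuous at $0$, and we let $\vep\to0$.
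\end{proof}

Small values of $k$ carry little weight in~\eqref{eq:SB}.

\begin{lemma}\label{lem:merge}
For $1\le k<n$, we have $\pi_k*\nu_{n-k}\le\frac n{n-k}\nu_n$. Consequently, $n\nu_n\le2\sum_{n/3<k\le n}\pi_k*\nu_{n-k}$.
\end{lemma}

\begin{proof}
Since $\pi_k*\pi_l\le\pi_{k+l}$, two applications of~\eqref{eq:SB} give
\[
(n-k)\,\pi_k*\nu_{n-k}=\sum_{l=1}^{n-k}\pi_k*\pi_l*\nu_{n-k-l}\le\sum_{l=1}^{n-k}\pi_{k+l}*\nu_{n-k-l}\le n\nu_n.
\]
Hence the terms $k\le n/3$ of~\eqref{eq:SB} add up to at most $n\nu_n/2$.
\end{proof}

\subsection{A Harnack inequality}

Adding $r$ steps with a prescribed sum to a path would seem to cost a factor $r^{-1/2}$. For the free walk, exchangeability recovers this factor.

\begin{lemma}\label{lem:swap}
There are $C$ and $r_0\ge1$ with the following property. Let $r_0\le r\le k$, and let $\Delta=(i,i+L]$ with $0\le i\le\sqrt r$. If measurable functions $\psi,\widetilde\psi\ge0$ satisfy $\psi(x)\le\widetilde\psi(x+u)$ for all $x\in\R$ and $u\in\Delta$, then $\E[\psi(S_k)]\le C\,\E[\widetilde\psi(S_{k+r})]$.
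\end{lemma}

\begin{proof}
As $X$ is not constant, there is $\vep>0$ such that $\P(|X-x|\ge\vep)\ge2\vep$ for all $x$. Let
\[
N=\#\{l\le r:|X_l-X_{k+l}|\ge\vep\},\qquad E=\{S_{k+r}-S_k\in\Delta,\ N\ge\vep r\}.
\]
Given $X_1,\dots,X_k$, the variable $N$ dominates a binomial variable with parameters $r$ and $2\vep$. By~\eqref{eq:llt} and Hoeffding's inequality, $\P(E\mid X_1,\dots,X_k)\ge cr^{-1/2}-\e^{-2\vep^2r}$. For $r_0$ large, it follows that
\[
\E[\psi(S_k)]\le C\sqrt r\,\E[\psi(S_k);E]\le C\sqrt r\,\E[\widetilde\psi(S_{k+r});E].
\]
Now exchange $X_l$ and $X_{k+l}$ with probability $1/2$, independently for each $l\le r$. This preserves the law of the steps and the values of $S_{k+r}$ and $N$. Given the original steps, the new value of $S_{k+r}-S_k$ is a constant plus $\frac12\sum_{l\le r}\pm(X_l-X_{k+l})$, with independent fair signs. On $\{N\ge\vep r\}$, the Littlewood--Offord inequality~\cite{Erd} shows that it falls in $\Delta$ with probability at most $Cr^{-1/2}$. Thus $\E[\widetilde\psi(S_{k+r});E]\le Cr^{-1/2}\E[\widetilde\psi(S_{k+r})]$.
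\end{proof}

\begin{proposition}\label{prop:harnack}
Fix $\gamma\in(0,1/4]$. There are $C$ and $j_0$ such that, whenever $y\ge4\gamma\sqrt n$, $j_0\le j\le n$ and $|z|\le\gamma\sqrt j$,
\[
q_{n-j}(y-z)\le C\sqrt{\frac n{n-j+1}}\;q_n(y).
\]
\end{proposition}

\begin{proof}
Put $m=n-j$. For $s\ge y$, let $A_0=(s-z,s-z+1]$ and $A=[s-3\gamma\sqrt j,s+3\gamma\sqrt j]$. It is enough to prove
\begin{equation}\label{eq:h0}
\nu_m(A_0)\le C\sqrt{n/(m+1)}\;\nu_n((s,s+L]),
\end{equation}
since we can then take $s=y+i$, multiply by $\e^{-i}$ and sum over the integers $i\ge0$. By the Markov property and Lemma~\ref{lem:lower},
\begin{equation}\label{eq:h1}
\nu_{m+r}(A)\le C\sqrt j\,\nu_n((s,s+L]),\qquad 0\le r\le j/2.
\end{equation}
Take $j_0\ge2r_0$ so large that $\gamma\sqrt{j_0}\ge L+1$. If $m<3r_0$, then~\eqref{eq:h1} with $r=0$ gives~\eqref{eq:h0}.

Otherwise, let $r=\lfloor\min(m/3,j/2)\rfloor\ge r_0$, and let $\Delta=(i,i+L]$ for an integer $0\le i\le\gamma\sqrt r$. For $m/3<k\le m$, apply Lemma~\ref{lem:swap} to
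\[
\psi(x)=\1_{\{x>0\}}\nu_{m-k}(A_0-x),\qquad\widetilde\psi(x)=\1_{\{x>0\}}\nu_{m-k}(A_0+\Delta-x).
\]
Together with Lemma~\ref{lem:merge} and~\eqref{eq:SB}, this gives
\[
m\nu_m(A_0)\le C\sum_{m/3<k\le m}\pi_{k+r}*\nu_{m-k}(A_0+\Delta)\le C(m+r)\,\nu_{m+r}(A_0+\Delta).
\]
As $i$ varies, the intervals $A_0+\Delta$ stay in $A$ and cover each point at most $L+2$ times. Summing over $i$ yields $\sqrt r\,\nu_m(A_0)\le C\nu_{m+r}(A)$. Since $j/r\le Cn/(m+1)$, \eqref{eq:h0} follows from~\eqref{eq:h1}.
\end{proof}

Let $\Q_{n,y}$ be the law of $(\omega_1,\dots,\omega_n)$ weighted by $F(S_n-y)\1_{\{\tau>n\}}/q_n(y)$, with the convention $\Q_{n,y}=0$ if $q_n(y)=0$. Under this law, the walk is repelled from the origin.

\begin{corollary}\label{cor:repulsion}
Fix $\gamma\in(0,1/4]$. For $y\ge4\gamma\sqrt n$, $t\ge0$ and $K\ge1$,
\[
\sum_{k=K}^n\Q_{n,y}(S_k\le t)\le C(1+t)^2\min\Big(1,\frac{1+t}{\sqrt K}\Big).
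\]
\end{corollary}

\begin{proof}
Suppose first that $K\ge K_t:=\max(j_0,\lceil t^2/\gamma^2\rceil)$. Decomposing at the last time $j\in[k,n]$ at which $\min_{[k,n]}S$ is attained, we get
\[
q_n(y)\,\Q_{n,y}(S_k\le t)\le\sum_{j=k}^na_ka'_{j-k}\sup_{0\le z\le t}q_{n-j}(y-z).
\]
By~\eqref{eq:ak}, splitting at $k=j/2$, we have $\sum_{k\le j}a_ka'_{j-k}\le C(1+t)^3j^{-3/2}$. Proposition~\ref{prop:harnack} then bounds the sum in the statement by
\[
C(1+t)^3\sum_{j=K}^nj^{-3/2}\sqrt{\frac n{n-j+1}}\le C(1+t)^3K^{-1/2}.
\]
If $K<K_t$, bound the terms $k<K_t$ by $1$. The total is at most $C(1+t)^2$, and in this case $(1+t)/\sqrt K\ge c$.
\end{proof}

\subsection{A ratio limit theorem}

For an admissible sequence $(y_n)$, define $r_{n,j}=q_{n-j}(y_n-S_j)/q_n(y_n)$.

\begin{proposition}\label{prop:ratio}
For each fixed $j\ge0$, as $n\to\infty$, we have $\E[(1-r_{n,j})_+]\to0$ and $\E[|r_{n,j}-1|;D_j]\to0$.
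\end{proposition}

\begin{proof}
We may assume $j\ge1$. For $1\le k\le n$, let
\[
p_k=\frac{\E[q_{n-k}(y-S_k);S_k>0]}{nq_n(y)}.
\]
By~\eqref{eq:SB} and Lemma~\ref{lem:merge}, $\sum_kp_k=1$ and $p_k\le1/(n-k)$. By admissibility, $\lambda_n:=\log(n/q_n(y))=o(n)$. Choose $\lambda_n\ll k_n\ll n$, and call $k$ \emph{good} if $k\ge k_n$ and $p_k\ge n^{-2}$. Then $\sum_{k\text{ good}}p_k\to1$.

For $k$ good, consider the probability law on $(X_1,\dots,X_k)$ with density $q_{n-k}(y-S_k)\1_{\{S_k>0\}}/(nq_n(y)p_k)$ with respect to $\mu^{\otimes k}$. This density is symmetric and at most $\e^{\lambda_n}$, so the relative entropy is at most $\lambda_n$. Relative entropy with respect to a product measure dominates the sum of the relative entropies of disjoint blocks of coordinates~\cite{Csi}. The marginal of $(X_1,\dots,X_j)$ therefore has relative entropy at most $\lambda_n/\lfloor k_n/j\rfloor\to0$. Its density is $d_k(S_j)$, where
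\[
p_kd_k(z)=\frac{\E[q_{n-k}(y-z-S_{k-j});\,z+S_{k-j}>0]}{nq_n(y)}.
\]
By Pinsker's inequality, $\sum_{k\text{ good}}p_kd_k(S_j)\to1$ in $L^1$.

Fix $z$, and use $\1_{\{z+S_{k-j}>0\}}\le\1_{\{S_{k-j}>0\}}+\1_{\{0<z+S_{k-j}\le z\}}$. Apply~\eqref{eq:SB} at time $n-j$ to the first part. Apply~\eqref{eq:conc} and Proposition~\ref{prop:harnack} to the second. For $n$ large, we obtain
\[
\sum_{k\text{ good}}p_kd_k(z)\le\frac{q_{n-j}(y-z)}{q_n(y)}+\frac{C(1+|z|)}n\sum_{k=1}^n\sqrt{\frac n{k(n-k+1)}}.
\]
The last term is $O(n^{-1/2})$. Hence $(1-r_{n,j})_+\to0$ in probability, and in $L^1$ because it is bounded.

Let $E_n=\{S_j-\min_{0\le i\le j}S_i\le y\}$. It contains $D_j$, and $\P(E_n)\to1$. Append $j$ steps satisfying $E_n$ to a positive path of length $n-j$. If the resulting path ends above $y$, then it is positive throughout. Thus $\E[r_{n,j};E_n]\le1$. Combined with the first assertion, this shows that $r_{n,j}\1_{E_n}\to1$ in $L^1$.
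\end{proof}

\section{Non-contributing trajectories}\label{sec:non}

Let $J_n$ be the last time at which $S$ attains its minimum over $[0,n]$. We first show that large values of $J_n$ can be ignored.

\begin{proposition}\label{prop:late}
If $(y_n)$ is admissible, then for all large enough $n$ and $J$,
\[
\E[F(S_n-y_n)g_n;J_n\ge J]\le CJ^{-1/4}q_n(y_n).
\]
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1/4]$ such that $y\ge4\gamma\sqrt n$ for $n$ large. For $u\ge0$, we have $F(s-u)\le\e^uF(s)$, and hence $q_m(y'+u)\le\e^uq_m(y')$. With Proposition~\ref{prop:harnack}, this gives, for $j\ge j_0$ and on $\{S_j\le0\}$,
\[
r_{n,j}\le C\sqrt{n/(n-j+1)}\,\big(1+\e^{-S_j-\gamma\sqrt j}\big).
\]
By the inequality $g_n\le g_j$, the Markov property and~\eqref{eq:spine},
\[
\frac{\E[F(S_n-y)g_n;J_n=j]}{q_n(y)}\le\E[g_jr_{n,j};S_j\le0]\le C\sqrt{\frac n{n-j+1}}\Big(\E[\e^{M_j};M_j\le0]+\e^{-\gamma\sqrt j}\Big).
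\]
By~\eqref{eq:Hu}, $\E[\e^{M_j};M_j\le0]\le\e^{m_j}+\int_{m_j}^0\e^s\P(M_j>s)\dd s\le Cj^{-5/4}$. It remains to sum over $J\le j\le n$.
\end{proof}

Next, particles branching off the spine far from the tip do not come close to the maximum. This is the only step of the proof of Theorem~\ref{th:main} that needs (S) or (C). Recall the event~\eqref{eq:B}.

\begin{proposition}\label{prop:sib}
Let $\liminf y_n/\sqrt n>0$. Assume \textup{(S)}, or $y_n=O(\sqrt n)$, or both \textup{(C)} and $y_n=o(n)$. Then, for every $b\ge1$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\Q_{n,y_n}(B_{K,n}(b))=0.
\]
\end{proposition}

\begin{proof}
Write $\Q=\Q_{n,y_n}$ and $\xi_k=\eta_k+b\ge1$.

\textbf{Under (S).} By~\eqref{eq:eta}, the law of $\xi_k$ given $X_k$ is dominated by that of $\bar\xi=\bar\zeta+\mathbf e+b$, where $\mathbf e$ is an independent standard exponential variable. The density of $\Q$ depends only on the steps, so the same holds under $\Q$ given $X_1,\dots,X_n$. A union bound and Corollary~\ref{cor:repulsion} give
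\[
\Q(B_{K,n}(b))\le2\int\sum_{k=K}^n\Q(S_k\le t)\,\P(\bar\xi\in\mathrm dt)\le C\,\E\Big[(1+\bar\xi)^2\min\Big(1,\frac{1+\bar\xi}{\sqrt K}\Big)\Big].
\]
This tends to $0$ by dominated convergence.

\textbf{In the other two cases.} It suffices to show that $\Q(B_{K_n,n}(b))\to0$ for every sequence $K_n\to\infty$. Rounding $y$ down to $\LL_n$ does not change $\Q$, so we take $y\in\LL_n$ and put $v=y/n$. Passing to a subsequence, we are in one of two situations. If $y\asymp\sqrt n$, set $\theta=0$. If $\sqrt n\ll y\ll n$ and (C) holds, define $\theta$ by $\Lambda'(\theta)=v$, so that $\theta\sim v/\sigma^2$.

Let $\P^{(n)}$ be obtained by weighting each $\omega_k$ by $\e^{\theta X_k-\Lambda(\theta)}\le\e^{\theta X_k}$. Then $\Q$ has density proportional to $F_\theta(S_n-y)\1_{\{\tau>n\}}$ with respect to $\P^{(n)}$. The normalizing constant is at least $cvn^{-1/2}$, and~\eqref{eq:d1} and~\eqref{eq:d3} hold. This follows from Lemma~\ref{lem:drift} if $\theta>0$, and from~\eqref{eq:conc}, \eqref{eq:Car} and renewal theory if $\theta=0$. Moreover,
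\[
\delta_n:=v^{-1}\E[\xi_1\e^{\theta X_1};\theta X_1>1]\longrightarrow0.
\]
Indeed, $\delta_n=0$ if $\theta=0$, and otherwise the Cauchy--Schwarz inequality and (C) give $\delta_n\le Cv^{-1}\e^{-\delta/(4\theta)}$.

Fix $A>1$. We sort the indices $k\in(K_n,n]$ such that $S_{k-1}\wedge S_k\le\xi_k$ into three classes.

\emph{Indices with $\xi_k\le A$.} By Corollary~\ref{cor:repulsion}, such an index exists with $\Q$-probability at most $CA^3K_n^{-1/2}\to0$.

\emph{Indices $k\le n/2$ with $\xi_k>A$.} By~\eqref{eq:d1},
\[
\E^{(n)}[F(S_n-y)\1_{\{\tau>n\}}\mid\omega_1,\dots,\omega_k]\le Cn^{-1/2}\min(1,v(1+S_k))\1_{\{\tau>k\}}.
\]
If $\tau>k$ and $S_{k-1}\wedge S_k\le\xi_k$, then $S_{k-1}\in[(X_k)_-,(X_k)_-+\xi_k]$ and $S_k\le\xi_k+(X_k)_+$. We condition on $\omega_k$ and sum over $k$, using the second bound of~\eqref{eq:d1}. The $\Q$-probability that such an index exists is at most
\[
C\,\E^{(n)}\big[\xi_1\min(v^{-1},\xi_1+|X_1|);\xi_1>A\big]\le C\,\E[\xi_1(\xi_1+|X_1|);\xi_1>A]+C\delta_n.
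\]
This vanishes when $n\to\infty$ and then $A\to\infty$.

\emph{Indices $k>n/2$.} Fix $\vep\in(0,1/4)$. We have $\Q(S_n>(1+\vep)y)\le Cn\e^{-\vep y}\to0$. If $\tau>n$, $y<S_n\le(1+\vep)y$ and such an index exists, then one of the following events occurs:
\[
E_1=\{\exists k\in(n/2,n]:\xi_k>\vep y\},\qquad E_2=\Big\{\Big|\max_{\lfloor n/2\rfloor\le i\le n}(S_n-S_i)-y\Big|\le\vep y\Big\}.
\]
By~\eqref{eq:d3}, $\Q(E_1\cup E_2)\le C\,\P^{(n)}(E_1\cup E_2)$. Markov's inequality gives
\[
\P^{(n)}(E_1)\le\frac{\e\,n}{\vep^2y^2}\,\E[\xi_1^2;\xi_1>\vep y]+\frac{\delta_n}\vep\longrightarrow0.
\]
If $\theta=0$, then $\limsup_n\P(E_2)\le C\vep$ by Donsker's theorem. If $\theta>0$, then each $S_n-S_i$ in $E_2$ has mean at most $y/2+v$, so $\P^{(n)}(E_2)\le Cn/y^2\to0$ by Kolmogorov's inequality. Letting $\vep\to0$ ends the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

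Let $(y_n)$ be admissible, let $\Phi$ be a local functional with window $[-b,0]$, and put $G_k=\Phi(\cN_k)g_k$. For $j<K\le n$, define
\[
T_{n,j}^K=\frac{\E[F(S_n-y)G_K;J_n=j]}{q_n(y)},
\]
and for $j\le n$ let $T_{n,j}$ be the same expression with $G_n$ in place of $G_K$. By~\eqref{eq:spine},
\begin{equation}\label{eq:sum}
\frac{\E[\Phi(\cE_n);M_n>y]}{\e^{-y}q_n(y)}=\sum_{j=0}^nT_{n,j}.
\end{equation}

\textbf{Step 1: convergence for fixed $j$ and $K$.} Let $\cG_K=\sigma(\omega_1,\dots,\omega_K)$. We have $T_{n,j}^K=\E[G_KZ_n]$, where $Z_n=\E[F(S_n-y)\1_{\{J_n=j\}}\mid\cG_K]/q_n(y)$. For $i\ge K$, let
\[
A_i=\Big\{J_K=j,\ S_j<S_i=\min_{K\le l\le i}S_l\Big\}.
\]
Decomposing at the last time at which $\min_{[K,n]}S$ is attained, we get $Z_n=\sum_{i=K}^n\E[\1_{A_i}r_{n,i}\mid\cG_K]$. Define
\[
Z=\sum_{i\ge K}\P(A_i\mid\cG_K)=\1_{\{J_K=j\}}R(S_K-S_j).
\]
By~\eqref{eq:harm}, $\E[Z]=\P(D_j)$. For $K\le i_0\le n$,
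\[
\E[(Z-Z_n)_+]\le\sum_{i=K}^{i_0}\E[(1-r_{n,i})_+]+\sum_{i>i_0}\P(A_i).
\]
So $\E[(Z-Z_n)_+]\to0$ by Proposition~\ref{prop:ratio}. The same proposition gives $\E[Z_n]=\E[r_{n,j};D_j]\to\E[Z]$. Hence $Z_n\to Z$ in $L^1$, and
\[
T_{n,j}^K\longrightarrow t_j^K(\Phi):=\E[G_KZ].
\]
This limit does not depend on $(y_n)$.

\textbf{Step 2: removing $K$.} Assume one of the hypotheses of (ii). Under (C), admissibility forces $y_n=o(n)$ by Chernoff's bound, so Proposition~\ref{prop:sib} applies in every case. We have $G_n=G_K$ outside $B_{K,n}(b)$. By the Markov property at time $j$, for any $b'>0$,
\[
|T_{n,j}-T_{n,j}^K|\le\E[r_{n,j};D_j,S_j<-b']+\E[r_{n,j};D_j]\sup_{0\le z\le b'}\Q_{n-j,y+z}\big(B_{K-j,n-j}(b+b')\big).
\]
The first term tends to $\P(D_j,S_j<-b')$ by Proposition~\ref{prop:ratio}. The second vanishes when $n\to\infty$ and then $K\to\infty$. Otherwise, a diagonal choice of $z_n\in[0,b']$ would contradict Proposition~\ref{prop:sib}. Letting $b'\to\infty$, we obtain
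\[
\lim_{K\to\infty}\limsup_{n\to\infty}|T_{n,j}-T_{n,j}^K|=0.
\]
Therefore $t_j(\Phi)=\lim_Kt_j^K(\Phi)$ exists, and $T_{n,j}\to t_j(\Phi)$. By Proposition~\ref{prop:late}, the ratio~\eqref{eq:sum} converges to $t(\Phi):=\sum_jt_j(\Phi)<\infty$.

\textbf{Step 3: conclusion.} The constant $t(\Phi)$ does not depend on $(y_n)$. We may thus compute $t(1)$ along a sequence $y_n\in\LL_n$ with $y_n\sim\sqrt n$. Comparing~\eqref{eq:CL} with~\eqref{eq:Car} gives $t(1)=C^*/c_0=\kappa$, which proves~\eqref{eq:main}.

We also get $\E[\Phi(\cE_n)\mid M_n>y_n]\to t(\Phi)/\kappa$. For each $b$, the conditional laws of the restriction of $\cE_n$ to $[-b,0]$ thus converge setwise. By the Vitali--Hahn--Saks theorem, the limit is a probability measure. These limits are consistent in $b$ and define the law of $\cD$, which proves~\eqref{eq:deco}.

Finally, let $(y_n)$ be any admissible sequence and take $\Phi=1$. Since $g_n\le g_K$, Step~1 gives $\limsup_nT_{n,j}\le t_j^K(1)$ for all $K>j$, hence $\limsup_nT_{n,j}\le t_j(1)$. Together with Proposition~\ref{prop:late}, this proves (i). \qed

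\section{Applications}\label{sec:appl}

In the first three subsections, we write $x=x_n$, $y=m_n+x$ and $v=y/n$. Note that $n^{-3/2}\e^{-y}=\e^{-x}$.

\subsection{Cram\'er's condition}

\begin{proof}[Proof of Corollary~\ref{cor:cramer}]
The function $\Lambda$ is $C^2$ on $[0,\delta)$, with $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=\sigma^2$. So $I$ vanishes on $(-\infty,0]$, and $I(v)\sim v^2/(2\sigma^2)$ as $v\downarrow0$. If $x=O(\sqrt n)$, then $nI(v)=x^2/(2n\sigma^2)+o(1)$, and the statement is~\eqref{eq:CL}.

If $x\gg\sqrt n$, let $\Lambda'(\theta)=v$, and apply Lemma~\ref{lem:drift} to $\mu_n(\mathrm ds)=\e^{\theta s-\Lambda(\theta)}\mu(\mathrm ds)$. We get
\[
q_n(y)=\e^{-nI(v)}\,\E^{(n)}[F_\theta(S_n-y);\tau>n]\sim\rho c_0\,yn^{-3/2}\e^{-nI(v)}.
\]
Since $y\sim x$ and $\kappa c_0=C^*$, Theorem~\ref{th:main} concludes.
\end{proof}

\subsection{Regularly varying tails}

We use the classical truncation method~\cite{Nag}. For conditioned walks attracted to a stable law, see Doney and Jones~\cite{DJ}.

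\begin{proof}[Proof of Corollary~\ref{cor:heavy}]
If $x\asymp\sqrt n$, then $n^2f(x)=o(\sqrt n)$, and the statement is~\eqref{eq:CL}. Assume $x\gg\sqrt n$, and put $U_n=\sum_{k<n}\P(\tau>k)\sim2c_0\sigma^2\sqrt n$. We claim that
\begin{equation}\label{eq:claim}
q_n(y)\sim\Gamma_n(y)+\rho\,U_nf(y).
\end{equation}
The claim shows that $(y_n)$ is admissible. Theorem~\ref{th:main} then gives the result, with $y$ in place of $x$ inside the brackets. The two versions are equivalent: $x^2-y^2=o(n)$ if $x\le n^{3/4}$, and both Gaussian terms are negligible otherwise.

To prove~\eqref{eq:claim}, we may assume that $p\le3$ and that $y/\sqrt{n\log n}\to d\in[0,\infty]$. Fix $0<\vep<(p-2)/(\alpha+2)$. Let $\beta=1/v$ if $d<\infty$, and $\beta=\vep y$ if $d=\infty$. Write $q_n(y)=q'+q''$, where $q'$ is the contribution of the paths whose steps are all at most $\beta$.

We start with a Chernoff bound. Splitting according to whether $\theta X\le1$ gives $\E[\e^{\theta(X\wedge\vep y)}]\le1+\sigma^2\theta^2+C\theta^p\e^{\theta\vep y}$. Take $\theta=\lambda y^{-1}\log y$, with a fixed $0<\lambda\le\alpha+2$, so that $n\theta^p\e^{\theta\vep y}\to0$. By Doob's inequality, for $u>0$,
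\begin{equation}\label{eq:FN}
\P\Big(\max_{k\le n}S_k>u,\ \max_{k\le n}X_k\le\vep y\Big)\le C\exp\Big(\Big(-\frac{\lambda u}y+\frac{\sigma^2\lambda^2n\log y}{y^2}\Big)\log y\Big).
\end{equation}

\emph{Paths without a large step.} If $d=\infty$, then~\eqref{eq:FN} gives $q'\le y^{-\alpha-2+o(1)}$, so both $q'$ and $\Gamma_n(y)$ are $o(U_nf(y))$.

If $d<\infty$, let $\varphi(\theta)=\E[\e^{\theta X};X\le\beta]$. For $0\le\theta\le2v/\sigma^2$, the product $\theta\beta$ is bounded. Taylor's formula and $\E|X|^p<\infty$ give, uniformly in this range,
\[
\varphi(\theta)=1+\sigma^2\theta^2/2+O(v^p),\qquad\varphi'(\theta)=\sigma^2\theta+O(v^{p-1}).
\]
So there is $\theta=v/\sigma^2+O(v^{p-1})$ such that $\mu_n(\mathrm ds)=\e^{\theta s}\1_{\{s\le\beta\}}\mu(\mathrm ds)/\varphi(\theta)$ has mean $v$. Since $nv^p\to0$, we have $\varphi(\theta)^n\e^{-\theta y}\sim\e^{-y^2/(2n\sigma^2)}$. Lemma~\ref{lem:drift} now gives $q'\sim\Gamma_n(y)$.

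\emph{Paths with a large step.} Let $\psi(s)=\E[F(X-s);X>\beta]$. By regular variation, $\psi\le Cf(\beta)$ on $\R$, $\psi\le Cf(y)$ on $[y/2,\infty)$, and $\psi(s)\sim\rho f(y)$ when $s\sim y$ and $s\in\LL_1$. With $S^{(k)}=S_n-X_k$,
\begin{equation}\label{eq:q2}
q''\le\sum_{k=1}^n\E[\psi(y-S^{(k)});\tau>k-1].
\end{equation}
If $d=0$, then $q''$ and $U_nf(y)$ are at most $CU_nf(\beta)=n^{-\alpha/2+o(1)}$, whereas $\Gamma_n(y)=n^{-1+o(1)}$. This proves~\eqref{eq:claim} in that case.

It remains to show that $q''\sim\rho U_nf(y)$ when $d>0$. By time reversal, $\sum_{k<n}\P(\tau>k,S_k>u)$ is the mean number of strict ascending ladder epochs $k<n$ with $S_k>u$. Restarting the walk at the first of them, we bound this number by $U_n\P(\max_{k\le n}S_k>u)$. Hence
\begin{equation}\label{eq:ladder}
\sum_{k=1}^n\P(\tau>k-1,\ S^{(k)}>2u)\le2U_n\,\P\Big(\max_{k\le n}S_k>u\Big),
\end{equation}
and the same holds with $|S^{(k)}|$ and $|S_k|$. Choose $\sqrt n\ll u\ll y$, and split~\eqref{eq:q2} into three parts.
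\begin{itemize}
\item The event $|S^{(k)}|\le2u$ contributes at most $(1+o(1))\rho U_nf(y)$.
\item The event $\{|S^{(k)}|>2u,\ S^{(k)}\le y/2\}$ contributes at most $CU_nf(y)\,n/u^2=o(U_nf(y))$.
\item By~\eqref{eq:ladder}, the event $S^{(k)}>y/2$ contributes at most $CU_nf(\beta)\P(\max_{k\le n}S_k>y/4)$. If $d=\infty$, this is $o(U_nf(y))$ because $f(\beta)\le Cf(y)$. If $d<\infty$, then $f(\beta)/f(y)=n^{o(1)}$, while~\eqref{eq:FN} with a small $\lambda$ bounds the probability by $Cy^{-\lambda/8}+n\P(X>\vep y)\le Cn^{-c}$. The conclusion is the same.
\end{itemize}

For the lower bound, consider for $1\le k\le n$ the events
\[
\Big\{\tau>k-1,\ S_{k-1}\le u,\ \max_{k\le i\le n}|S_i-S_k|\le u,\ S_n>y\Big\}.
\]
For $n$ large, each implies $\tau>n$ and $X_k>\beta$. They are disjoint, since $k-1$ is the last time at which $S\le u$. Integrating over $X_k$, we get
\[
q''\ge(1+o(1))\rho f(y)\sum_{k<n}\P(\tau>k,S_k\le u)=(1+o(1))\rho U_nf(y).\qedhere
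\]
\end{proof}

\subsection{The Laplace functional}

\begin{proof}[Proof of Corollary~\ref{cor:laplace}]
We first extend~\eqref{eq:deco} to all sequences with $x\to\infty$ and $x=O(\sqrt n)$. Let $\Phi$ have window $[-b,0]$, let $P_n=\P(M_n>y)$, and take $1\ll\ell\ll n$. Let $\mathcal U$ be the set of particles of generation $n-\ell$ whose ancestor at each time $k\le n-\ell$ is at most $x-b+m_{n-\ell}-m_{n-\ell-k+1}$. Let $N$ be the number of those with a descendant above $y-b$ at time $n$. For $n$ large, $y-V(u)\ge0$ on $\mathcal U$. We use four facts from~\cite{CL}.
\begin{itemize}
\item[(a)] Outside an event of probability $o(P_n)$, every particle above $y-b$ at time $n$ descends from $\mathcal U$ (Proposition~4.1 there).
\item[(b)] $\E[N]\sim\P(M_n>y-b)$ (Proposition~5.1).
\item[(c)] $\E\,\#\{u\in\mathcal U:y-V(u)\in[i,i+1]\}\le C(1+i)\e^iP_n$ (Lemmas~2.1 and~2.7).
\item[(d)] With $A_\vep=[\vep\sqrt\ell,\sqrt\ell/\vep]$, we have $\lim_{\vep\to0}\limsup_\ell\int_{[0,\infty)\setminus A_\vep}s\e^s\P(M_\ell>s)\dd s=0$ (Proposition~8.1).
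\end{itemize}
By (a) and (b), $\E[N;N\ge2]\le2(\E[N]-\P(N\ge1))=o(P_n)$. So, up to an error $o(P_n)$, the particles above $y-b$ descend from a single element of $\mathcal U$. The branching property gives
\begin{equation}\label{eq:reduce}
\E[\Phi(\cE_n);M_n>y]=\E\sum_{u\in\mathcal U}\Psi(y-V(u))+o(P_n),\qquad\Psi(s)=\E[\Phi(\cE_\ell);M_\ell>s].
\end{equation}
By (c), (d) and $\P(M_\ell>0)\to0$, the terms with $y-V(u)\notin A_\vep$ contribute an arbitrarily small multiple of $P_n$ when $\vep$ is small. By Theorem~\ref{th:main}, $\Psi(s)/\P(M_\ell>s)\to\E[\Phi(\cD)]$ uniformly on $A_\vep$. Comparing~\eqref{eq:reduce} with the same formula for $\Phi=1$, we obtain~\eqref{eq:deco}.

Now take any sequence as in the statement. By~\eqref{eq:deco}, and by~\eqref{eq:CL} or Corollary~\ref{cor:cramer}, for each $s\in\R$,
\[
\E[\Phi(\cE_n);M_n>y+s]/P_n\longrightarrow\e^{-s}\,\E[\Phi(\cD)].
\]
This gives the joint convergence in law. If $\phi$ is supported in $(-b,\infty)$, we apply that convergence at level $y-b$. The ratio in the statement then tends to
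\[
c(\phi)=\int_\R\e^{-s}\,\E\big[1-\e^{-\int\phi(s+z)\cD(\mathrm dz)}\big]\dd s.
\]
In particular, $\E[1-\e^{-\sum_{|u|=\ell}\phi(V(u)-s)}]/\P(M_\ell>s)\to c(\phi)$ uniformly on $A_\vep$, as $\ell\to\infty$. Outside $A_\vep$, we bound the numerator by $\P(M_\ell>s-b)$ and use (d), together with $\P(M_\ell>-b)\to0$. By the definition of $C^*$, the integral in the statement converges to $c(\phi)C^*\sigma^3\sqrt{\pi/2}$.
\end{proof}

\subsection{Necessity of an additional hypothesis}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $\mu$ be a centered law with support $\{-1,0,1,\dots\}$ and $\mu(k)\sim ck^{-4}$. For $A\ge0$, let $N_k=\lceil\e^{Ak_+}\rceil$. Define $\cL$ by placing at each site $k$ an independent Poisson number, with mean $\mu(k)\e^{-k}/N_k$, of clusters of $N_k$ children.

For every $A$, the associated walk has steps $\mu$, and the mean number of children is $\E[\e^{-X}]>1$. So~\eqref{eq:A1} holds. Under $\widehat\P$, the variable $W$ has the law of $N_X\e^X+W'$, where $W'$ is an independent copy of $W$ under $\P$. Since also $\widetilde W\le W$, \eqref{eq:A2} holds.

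For $A=0$, the process $\cL$ is Poisson. Remark~\ref{rem:S} and Corollary~\ref{cor:heavy}, with $\alpha=3$ and $p=5/2$, give $\e^y\P(M_n>y)\asymp\sqrt n\,y^{-4}\asymp n^{-5/2}$.

Now take $\vep=1/20$ and $A=3/\vep$. If $M_n>y$, then one of three events occurs. We bound the first two by the many-to-one formula.
\begin{itemize}
\item A particle ends above $y$ with all its steps at most $\vep y$. By~\eqref{eq:FN}, this has probability at most $\e^{-y}y^{-5+o(1)}$.
\item A particle ends above $y$ and has an ancestor below $-y$. Since $X\ge-1$, this has probability at most $\e^{-y}\P(\min_{k\le n}S_k<-y)\le\e^{-y-cy^2/n}$.
\item Before time $n$, a particle in $[-y,\infty)$ produces a cluster with displacement larger than $\vep y$. Each generation has on average at most $\e^y$ particles in $[-y,\infty)$, so this has probability at most $n\e^{y-A\vep y}=n\e^{-2y}$.
\end{itemize}
Hence $\e^y\P(M_n>y)\le n^{-15/4+o(1)}$.
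\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:drift}}\label{sec:app}

There is $\vep>0$ such that, for $n$ large, $\mu_n$ gives mass at least $\vep$ to both $(\vep,\infty)$ and $(-\infty,-\vep)$. The Kolmogorov--Rogozin inequality gives the first bound of~\eqref{eq:d1}. It also follows that the renewal measures of the strict ascending and weak descending ladder heights give mass at most $C$ to unit intervals. By time reversal, this proves the second bound.

Let $U^-$ be the descending renewal measure, placed on $[0,\infty)$. We have $\P^{(n)}(H>t)=\int\mu_n((t+z,\infty))\,U^-(\mathrm dz)$, and hence
\[
\E^{(n)}[H;H>t]\le C\,\E^{(n)}[X(1+X);X>t].
\]
So $H$ is uniformly integrable. Its law under $\P^{(n)}$ converges to its law under $\P$, because $\mu_n\to\mu$ in total variation and the first ladder epoch is $\P$-a.s.\ finite. Thus $\E^{(n)}[H]\to\E[H]$. By duality and Wald's identity,
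\[
\P^{(n)}(\tau=\infty)=v/\E^{(n)}[H]\sim v/\E[H].
\]
Decomposing at the last overall minimum gives $\P^{(n)}_x(\tau=\infty)\le U^-([0,x])\,\P^{(n)}(\tau=\infty)\le Cv(1+x)$. Doob's inequality for the reversed martingale $S_i/i$ gives
\[
\epsilon_k:=\P^{(n)}(\exists i\ge k:S_i\le0)\le C/(kv^2).
\]
By Harris' inequality for increasing events, $\P_x^{(n)}(\tau=\infty)\ge(1-\epsilon_k)\P^{(n)}_x(\tau>k)$. Taking $k=\lfloor n/5\rfloor$ proves the third bound of~\eqref{eq:d1}.

We turn to~\eqref{eq:d2}. Choose $v^{-2}\ll k\ll n$. Then $\epsilon_k\to0$, so $\P^{(n)}(\tau>k)\sim\P^{(n)}(\tau=\infty)$. The walk seen from its last overall minimum has law $\P^{(n)}(\,\cdot\mid\tau=\infty)$. This minimum occurs before time $k$ with probability at least $1-\epsilon_k$, and $\max_{i\le2k}|S_i-iv|/\sqrt n\to0$ in probability. Hence $(S_k-kv)/\sqrt n\to0$ in probability given $\tau=\infty$, and so also given $\tau>k$.

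The local limit theorems of Gnedenko and Stone hold along the array $(\mu_n)$; see~\cite[Section~8.7]{Bor}. Indeed, the squares are uniformly integrable, the characteristic functions converge uniformly to that of $\mu$, and $\mu_n$ is carried by $\LL_1$. Therefore $\sqrt n\,\E^{(n)}[F_{\theta_n}(s+S_{n-k}-y)]$ is bounded uniformly in $s$, and tends to $\rho/(\sigma\sqrt{2\pi})$ when $s\in\LL_k$ and $s-kv=o(\sqrt n)$. By the Markov property at time $k$,
\[
\E^{(n)}[F_{\theta_n}(S_n-y);\tau>k]\sim\rho c_0\,vn^{-1/2}.
\]
The event $k<\tau\le n/2$ contributes at most $Cn^{-1/2}\P^{(n)}(k<\tau<\infty)=o(vn^{-1/2})$. If $n/2<\tau\le n$ and $S_n>y$, then $S_n-S_i>y$ for some $i\in(n/2,n]$. By Kolmogorov's inequality, the latter event has probability at most $Cn/y^2\to0$. By~\eqref{eq:d3}, this case also contributes $o(vn^{-1/2})$, and~\eqref{eq:d2} follows. \qed

\end{document}
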